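\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Global dynamics of a time-delayed model of immune response in plants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gene silencing is a central part of the defence of plants against viruses. In this paper we study the global dynamics of the two-delay model of this process proposed by Neofytou, Kyrychko and Blyuss, who analysed its linear stability. We find a necessary and sufficient condition for recovery from every initial infection, which holds for all delays in one range of parameters, and without that restriction when the silencing signal is instantaneous. For an instantaneous signal we also find the threshold for unbounded growth, and prove that below it the maturation delay cannot destabilise the endemic steady state. Without delays, this steady state is globally stable whenever it is linearly stable. Finally, we show that an arbitrarily short signal delay can create infinitely many periodic solutions, even where an instantaneous signal would clear every infection.
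\end{abstract}

\section{Introduction}

Viral diseases cause substantial losses of crops, and it is therefore important to understand when a plant can clear an infection unaided. One of its main defences is post-transcriptional gene silencing (PTGS), in which infected cells degrade viral RNA and emit a signal that protects other cells. Groenenboom and Hogeweg \cite{GH08} modelled the competition between silencing and viral replication inside a cell. For a different model of plant-pathogen interactions, Buonomo and Cerasuolo \cite{BC14} showed that the host response can cause a backward bifurcation, and gave sufficient conditions for global stability.

Neofytou, Kyrychko and Blyuss \cite{NKB} described PTGS at the level of cell populations, using a maturation delay $\tau_1$ and a signal delay $\tau_2$. They determined the linear stability of the disease-free steady state. For $\tau_1=0$ they gave conditions for a Hopf bifurcation of the endemic steady state, assuming it to be stable without delays, and for $\tau_2=0$ they derived an implicit equation for a critical maturation delay. They proved boundedness of solutions under the hypothesis, met in all their simulations, that the susceptible population is bounded. Their later papers treat co-infection \cite{NKB2} and intracellular silencing \cite{NKB3}, and we are not aware of any global stability results for the original model.

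Here we obtain such results in terms of the rate $K$ at which mature cells are produced, and two explicit thresholds $K_1$ and $K_2$. Linear theory predicts recovery for $K<K_1$. We prove that for $\tau_2=0$ every infection is cleared exactly when $K\le\min\{K_1,K_2\}$, apart from one degenerate case. For $\tau_2=0$ and $K>K_2$ the boundedness hypothesis of \cite{NKB} fails, and for $K_1<K<K_2$ there is no critical maturation delay. The recovery criterion extends to all $\tau_2$ in a range of parameters that includes the baseline values of \cite{NKB}, but in general it can fail for every $\tau_2>0$. The reason is an unbounded sequence of rapidly oscillating solutions. Such sequences are known for the delayed Duffing oscillator from the work of Fiedler et al.\ \cite{F20}; see \cite{P26} for another recent model with infinitely many periodic orbits.

The paper is organised as follows. Section 2 recalls the model and studies boundedness, and Section 3 lists the steady states together with two useful identities. Sections 4 and 5 deal with the disease-free and endemic steady states. Periodic solutions are constructed in Section 6, and Section 7 discusses the results and open questions.

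\section{The model and boundedness of solutions}

In the model of \cite{NKB}, susceptible, infected and warned cells satisfy
\begin{equation}\label{orig}
\begin{aligned}
\dot S&=K[S(t-\tau_1)+W(t-\tau_1)]-S[\lambda I+\delta I(t-\tau_2)+\epsilon S],\\
\dot I&=I[\lambda S-(z+\sigma)-\delta\phi I(t-\tau_2)],\\
\dot W&=\delta SI(t-\tau_2)-\epsilon W,
\end{aligned}
\end{equation}
where $K=ke^{-\epsilon\tau_1}$. The positive constants $k,\lambda,\sigma,\delta$ are the rates of growth, infection, recovery and warning, $\phi>0$ is the amplification factor, and $\epsilon,z>0$ are the death rates of healthy and infected cells. Proliferating and recovered cells are obtained from (\ref{orig}) by integration. Infected cells are expected to have $z>\epsilon$ \cite{NKB}, and we assume throughout the weaker inequality
\[
z+\sigma\ge\epsilon .
\]
Initial data are continuous and non-negative, with $S>0$ on $[-\tau_1,0]$ and $I(0)>0$. We use $K$ in place of $k$ as an independent parameter, and define
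\[
K_1=\frac{\epsilon(z+\sigma)}{\lambda},\qquad
K_2=\epsilon\left(1+\frac{\lambda}{\delta}+\frac{\epsilon\phi}{\lambda}\right).
\]

Taking $\epsilon t$ as the new time, and writing $Y=\delta I/\epsilon$ and $N=S+W$, gives
\begin{equation}\label{sys}
\begin{aligned}
S'&=\kappa N(t-r_1)-S[\nu Y+Y(t-r_2)+S],\\
Y'&=\beta Y[S-\kappa_1-\gamma Y(t-r_2)],\\
W'&=SY(t-r_2)-W,
\end{aligned}
\end{equation}
with
\[
\kappa=\frac K\epsilon,\quad \kappa_j=\frac{K_j}{\epsilon},\quad r_j=\epsilon\tau_j,\quad
\nu=\frac\lambda\delta,\quad \ell=1+\nu,\quad \beta=\frac\lambda\epsilon,\quad \gamma=\frac{\epsilon\phi}{\lambda}.
\]
Thus $\kappa_2=\ell+\gamma$, $\beta\gamma=\phi$ and $\beta\kappa_1\ge1$. Solutions are non-negative \cite{NKB}, with $S,Y>0$, and they exist for all $t\ge0$ since $(N+\nu Y/\beta)'\le\kappa N(t-r_1)$. We put
\[
\xi(Y)=\kappa_1+\gamma Y,\qquad L=\beta^{-1}\ln Y,
\]
and denote the upper and lower limits of a function $x(t)$ as $t\to\infty$ by $x^\infty$ and $x_\infty$.

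\begin{lemma}\label{fluct}
If $Y$ is bounded, then so are $S$ and $W$, and $S^\infty\le\kappa(1+Y^\infty)$. If also $\ell Y^\infty<\kappa$, then
\begin{equation}\label{Sb}
\kappa(1+Y_\infty)-\ell Y^\infty\le S_\infty\le S^\infty\le\kappa(1+Y^\infty)-\ell Y_\infty .
\end{equation}
In particular, $Y\to0$ implies $(S,W)\to(\kappa,0)$.
\end{lemma}

\begin{proof}
For a given function $Y\le M$, the equations for $(S,W)$ are cooperative and obey the comparison principle \cite[Ch.~5]{Smith}. Any constant pair $(C,MC)$ with $C\ge\kappa(1+M)$ is a supersolution, so $S$ and $W$ are bounded. The last equation of (\ref{sys}) gives $S_\infty Y_\infty\le W_\infty\le W^\infty\le S^\infty Y^\infty$. By the fluctuation lemma \cite{HHG}, each of $S^\infty$ and $S_\infty$ is approached along a sequence of times tending to infinity on which $S'\to0$. Therefore,
\[
S^\infty[\kappa(1+Y^\infty)-\ell Y_\infty-S^\infty]\ge0\ge S_\infty[\kappa(1+Y_\infty)-\ell Y^\infty-S_\infty].
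\]
If $\ell Y^\infty<c<\kappa$, then eventually $S'\ge\kappa S(t-r_1)-S(c+S)$. Small positive constants are subsolutions of the corresponding equation, so $S_\infty>0$, and (\ref{Sb}) follows.
\end{proof}

\begin{theorem}\label{bound}
Let $\tau_1\ge0$ be arbitrary.\\
(i) If $K<\epsilon$, or if $\tau_2=0$ and $K<K_2$, then all solutions of (\ref{orig}) are eventually bounded by a constant independent of the initial data.\\
(ii) If $\tau_2=0$ and $K>K_2$, then for a non-empty open set of initial data $S+W\to\infty$ and $S$ is unbounded.
\end{theorem}

\begin{proof}
(i) For $0<\rho<1$ and $c>0$, put $b=\kappa e^{\rho r_1}/(1-\rho)$ and
\[
M=S+bW+\frac c\beta Y+\kappa\int_{t-r_1}^te^{\rho(s+r_1-t)}N(s)\,ds .
\]
Since $\rho<\beta\kappa_1$, we have
\[
M'+\rho M\le(\kappa e^{\rho r_1}+\rho)S-S^2+(c-\nu)SY+[(b-1)S-c\gamma Y]Y(t-r_2).
\]
If $\kappa<1$, choose $c=\nu$ and $\rho$ so small that $b<1$. The quadratic terms are then at most $-S^2$. If $r_2=0$ and $\kappa<\kappa_2$, choose $c=\gamma$ and $\rho$ so small that $b<\kappa_2$. The quadratic terms then equal $-(S-\gamma Y)^2-(\kappa_2-b)SY$, which is at most $-c_0S^2$ for $S,Y\ge0$ and some $c_0>0$. In both cases $M'+\rho M$ is bounded above by a constant depending only on the parameters.

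(ii) For large $n$, define
\[
c=\frac{\kappa_2}{\gamma},\qquad b=\frac1{\kappa_2}\sqrt{\frac{\kappa n}{c}},\qquad \Xi=\ln(1+S)+2L,
\]
\[
Z=W-Y/\beta,\qquad \Theta=\ln S+(1+c)L,\qquad \Gamma_n=Z+b\Theta .
\]
Consider a time at which $N(t-r_1)\ge n$. If $\Xi=0$, then $Y\le1$, and
\begin{equation}\label{u1}
\Xi'\ge\frac{\kappa n}{1+S}+S-\ell-2\xi(1)\ge2\sqrt{\kappa n}-1-\ell-2\xi(1)>0 .
\end{equation}
If $\Xi\ge0$, then $L\ge-\frac12\ln(1+S)\ge-\frac12\sqrt S$. Using also $\ln S\ge-1/S$, we find that for each $\eta\in(0,c)$ there is a constant $C_\eta$, independent of $n$, with
\[
\Theta'+\Theta\ge\frac{\kappa n-1}{S}+(c-\eta)S-2\kappa_2Y-C_\eta .
\]
Hence $\Theta'+\Theta\ge2\sqrt{c\kappa n}-2\kappa_2Y-o(\sqrt n)$. As $Z'+Z=(\kappa_1-1/\beta)Y+\gamma Y^2\ge\gamma Y^2$, minimising over $Y$ gives
\[
\Gamma_n'+\Gamma_n\ge2b\sqrt{c\kappa n}-b^2c\kappa_2-o(n)=\frac{\kappa}{\kappa_2}n-o(n).
\]
Furthermore, for all $S,Y>0$,
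\[
N-\Gamma_n=S-b\ln S+\beta^{-1}[Y-b(1+c)\ln Y]\ge-O(\sqrt n\ln n).
\]
All error terms are independent of the solution. Fixing $1<\rho_1<\rho_2<\kappa/\kappa_2$, we can thus choose $n_0$ so that for all $n\ge n_0$ we have (\ref{u1}) and
\begin{equation}\label{u2}
\begin{aligned}
&\Gamma_n'+\Gamma_n>\rho_2n\quad\mbox{whenever }N(t-r_1)\ge n\mbox{ and }\Xi\ge0,\\
&N\ge\Gamma_n-(\rho_2-\rho_1)n .
\end{aligned}
\end{equation}

Take initial data with $Y(0)>1$, and with $W$ so large that $N>n_0$ on $[-r_1,0]$ and $\Gamma_{n_0}(0)>\rho_2n_0$. As long as $N\ge n_0$, inequalities (\ref{u1}) and (\ref{u2}) preserve $\Xi>0$ and $\Gamma_{n_0}>\rho_2n_0$, and so $N>\rho_1n_0$. These bounds therefore hold for all $t\ge0$. If $N_\infty$ were finite, (\ref{u2}) with $n\in(N_\infty/\rho_1,N_\infty)$ would give $N_\infty\ge\rho_1n>N_\infty$. Thus $N\to\infty$. Finally, if $S$ were bounded, the last two equations of (\ref{sys}) would make $Y$ and $W$ bounded as well.
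\end{proof}

\noindent{\bf Remark.} The baseline values in \cite{NKB} are $\lambda=1.5$, $\sigma=\delta=0.5$, $\phi=1$, $\epsilon=0.3$ and $z=0.6$, which give $K_1=0.22$ and $K_2=1.26$. For $k=2$, part (ii) applies up to $\tau_1\approx1.54$, which is the range where no stable steady state was found in \cite{NKB}.

\section{Steady states and auxiliary identities}

Besides the unstable trivial steady state, the system (\ref{sys}) has the disease-free steady state $E_1=(\kappa,0,0)$. Steady states with $Y>0$ satisfy $S=\xi(Y)$, $W=SY$ and $f(Y)=0$, where
\[
f(Y)=\kappa-\kappa_1+(\kappa-\kappa_2)Y .
\]
As found in \cite{NKB}, there is a unique endemic steady state $E_2=(S^*,Y^*,W^*)$ when $K$ lies strictly between $K_1$ and $K_2$, and it has $Y^*=(\kappa-\kappa_1)/(\kappa_2-\kappa)$. In the degenerate case $K=K_1=K_2$ there is a curve of endemic steady states, and in all other cases there are none.

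The maturation delay disappears from the derivative of
\[
U=S+\kappa W+\kappa\int_{t-r_1}^tN(s)\,ds,
\]
which is
\begin{equation}\label{U}
U'=S[\kappa-S-\nu Y+(\kappa-1)Y(t-r_2)].
\end{equation}
When $r_2=0$ we have $L'=S-\xi(Y)$, and (\ref{U}) reads $U'=S[f(Y)-L']$. Since $(\gamma Y/\beta+\kappa_1L)'=\xi(Y)L'$, it follows in this case that
\begin{equation}\label{Lam}
\Lambda'=Sf(Y)-[S-\xi(Y)]^2,\qquad\mbox{where}\quad\Lambda=U+\frac\gamma\beta Y+\kappa_1L .
\end{equation}
We will combine these identities with logarithmic terms of the kind used for Lotka-Volterra systems \cite{Goh} and delayed epidemic models \cite{MCC}.

\section{Global stability analysis of the disease-free steady state}

By Lemma \ref{fluct}, a solution converges to $E_1$ if $Y\to0$. Since $Y'\le\beta SY-\beta\kappa_1Y$, this happens whenever $\int_0^\infty SY\,dt<\infty$.

First let $\kappa\le\min\{1,\kappa_1\}$, with both delays arbitrary. Equation (\ref{U}) gives
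\[
(U+\kappa L)'=-(S-\kappa)^2-\kappa(\kappa_1-\kappa)-\nu SY-[(1-\kappa)S+\kappa\gamma]Y(t-r_2)\le-\nu SY .
\]
Either $U+\kappa L\to-\infty$, in which case $Y\to0$ because $U\ge0$, or $SY$ is integrable. In both cases the solution converges to $E_1$.

Next let $r_2=0$ and $\kappa\le\min\{\kappa_1,\kappa_2\}$, excluding the degenerate case. Then $f\le0$, so $\Lambda$ is non-increasing by (\ref{Lam}). If $\Lambda\to-\infty$, then again $Y\to0$. Otherwise the function
\[
-\Lambda'=(\kappa_1-\kappa)S+(\kappa_2-\kappa)SY+[S-\xi(Y)]^2
\]
is integrable. For $\kappa<\kappa_1$ this is impossible, as the function is at least $(\kappa_1-\kappa)\kappa_1/2$ when $S\ge\kappa_1/2$, and at least $\kappa_1^2/4$ when $S\le\kappa_1/2$. For $\kappa=\kappa_1<\kappa_2$ it implies that $SY$ is integrable. So once more the solution converges to $E_1$.

Finally, let $\kappa>\kappa_1$, with both delays arbitrary, and put
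\[
D=\ln S+L+\kappa\int_{t-r_1}^t\ln S(s)\,ds-(1+\gamma)\int_{t-r_2}^tY(s)\,ds .
\]
The inequality $x-\ln x\ge1$ with $x=S(t-r_1)/S(t)$ yields $D'\ge\kappa-\kappa_1-\kappa_2Y$. If $Y$ is bounded, then $D$ is bounded above by Lemma \ref{fluct}. Hence $Y^\infty\ge(\kappa-\kappa_1)/\kappa_2$ for every solution.

For $\tau_2=0$, global attraction to $E_1$ is also ruled out by Theorem \ref{bound}(ii) when $K>K_2$, and by the curve of steady states in the degenerate case. We have arrived at the following result.

\begin{theorem}\label{DF}
Let $\tau_1\ge0$ be arbitrary.\\
(i) For $\tau_2=0$, the steady state $E_1$ attracts all solutions of (\ref{orig}) if and only if $K\le K_1$ and $K\le K_2$, with at least one of these inequalities strict.\\
(ii) For any $\tau_2\ge0$, $E_1$ attracts all solutions if $K\le\min\{K_1,\epsilon\}$. If $K>K_1$, every solution satisfies
\[
\limsup_{t\to\infty}I(t)\ge\frac{\epsilon(K-K_1)}{\delta K_2}.
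\]
(iii) In particular, if $z+\sigma\le\lambda$, then for any $\tau_2\ge0$ the steady state $E_1$ attracts all solutions if and only if $K\le K_1$.
\end{theorem}

Part (iii) covers the baseline parameter values, for which recovery is therefore independent of the size of the initial infection. Part (i) reveals an effect that the linearisation at $E_1$ cannot detect. The threshold $K_2$ decreases with $\delta$, so a stronger warning signal can prevent recovery from some infections. Warned cells escape competition and still produce new tissue, and this tissue feeds the virus.

\section{Stability analysis of the endemic steady state}

Put $m=\phi Y^*$, $B=\beta S^*Y^*$ and $A=\ell Y^*+2S^*=\kappa(1+Y^*)+S^*$. The characteristic equation at $E_2$ can be written as
\begin{equation}\label{char}
P_0-e^{-\mu r_1}Q_0+(e^{-\mu r_2}-1)(P_1-e^{-\mu r_1}Q_1)=0,
\end{equation}
where
\[
\begin{aligned}
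P_0&=(\mu+1)[(\mu+m)(\mu+A)+\ell B],& Q_0&=\kappa[(\mu+m)(\mu+1+Y^*)+B],\\
P_1&=(\mu+1)[m(\mu+A)+B],& Q_1&=\kappa[m(\mu+1+Y^*)+B].
\end{aligned}
\]
The left-hand side of (\ref{char}) equals $B(\kappa_2-\kappa)$ at $\mu=0$, and tends to $+\infty$ as $\mu\to+\infty$. Consequently, $E_2$ is unstable for all delays when $K_2<K<K_1$, and stability is only possible for $K_1<K<K_2$.

\subsection{Instantaneous maturity and signal}

Let $r_1=r_2=0$. Our main tool is a function $h(Y,W)$ whose derivative dominates $W'/S$. This is a dissipation inequality of the type studied by Angeli \cite{Ang}, with $S$ as the input and $W$ as the output.

We have $W>0$ for $t>0$. Let $v=v(W)$ be the positive root of $v\xi(v)=W$, and define
\[
G=Y-v-v\ln\frac Yv\ge0,\qquad h(Y,W)=\int_0^W\frac{dw}{\xi(v(w))}-\frac{G}{\beta\xi(v)} .
\]
For the next calculation we abbreviate $\xi(v)$ to $\xi$, and put
\[
x=\frac S\xi,\qquad u=\frac vY,\qquad b=\frac{\gamma v}{\xi}\in(0,1),\qquad
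d=\frac{(1-b)\ln u+b(1-1/u)}{\beta(\xi+\gamma v)} .
\]
Since $dv/dW=1/(\xi+\gamma v)$, the partial derivatives of $h$ are $h_Y=(u-1)/(\beta\xi)$ and $h_W=(1-d)/\xi$. Also,
\[
Y'=\beta\xi Y[x-1+b(1-1/u)],\qquad W'=\xi Y(x-u).
\]
Combining these expressions gives
\begin{equation}\label{hcalc}
\frac1Y\left(h'-\frac{W'}S\right)=(u-d)x+\frac ux-2u+ud+\frac{b(u-1)^2}{u}.
\end{equation}
Both $u\ln u$ and $u-1$ lie between $0$ and $u^2-1$. As $\beta(\xi+\gamma v)\ge\beta\kappa_1\ge1$, so does $ud$. Therefore $u(u-d)=\rho^2$ for some $\rho$ between $1$ and $u$. By the inequality of arithmetic and geometric means, the sum of the first four terms on the right of (\ref{hcalc}) is at least
\[
2\rho-2u+u^2-\rho^2=(u-1)^2-(\rho-1)^2\ge0 .
\]
This establishes the required inequality.

\begin{lemma}\label{hlem}
Along solutions, $h'\ge W'/S+\gamma(Y-v)^2/\xi(v)$.
\end{lemma}

Since $(S'+\kappa W')/S=f(Y)-L'$, the function $H=\ln S+\kappa h+L$ satisfies
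\begin{equation}\label{H}
H'\ge f(Y)+\kappa\gamma(Y-v)^2/\xi(v).
\end{equation}
Suppose that $\kappa_1<\kappa<\kappa_2$, put $c=\kappa_2-\kappa$, and consider
\[
V=\Lambda-S^*H+\frac c\beta(Y-Y^*\ln Y).
\]
From (\ref{Lam}), (\ref{H}) and $f(Y)=-c(Y-Y^*)$ we obtain
\[
V'\le-[S-\xi(Y)]^2-c\gamma(Y-Y^*)^2-\kappa\gamma S^*(Y-v)^2/\xi(v),
\]
and the right-hand side vanishes only at $E_2$. Written out in full,
\[
V=S-S^*\ln S+\frac{c+\gamma}{\beta}(Y-Y^*\ln Y)+\kappa\int_0^W\left[1-\frac{S^*}{\xi(v(w))}\right]dw+\frac{\kappa S^*G}{\beta\xi(v)} .
\]
Here $\xi(v(w))$ increases to infinity and equals $S^*$ at $w=W^*$, so $V$ has a strict global minimum at $E_2$. On any sublevel set of $V$, the variables $S$ and $Y$ lie in a compact subset of $(0,\infty)$, and $W$ is bounded. The equation $W'=SY-W$ then keeps $W$ away from zero for $t\ge1$. By LaSalle's principle, every solution converges to $E_2$.

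Now suppose that $\kappa\ge\max\{\kappa_1,\kappa_2\}$, excluding the degenerate case. Then $H$ is increasing by (\ref{H}). If it were bounded, $f(Y)$ would be integrable, which forces $\kappa=\kappa_1>\kappa_2$ and $\int_0^\infty Y\,dt<\infty$. Together with $Y'\ge-\beta Y\xi(Y)$, this gives $Y\to0$. But then $S$ and $W$ are bounded by Lemma \ref{fluct}, and $h\le W/\kappa_1$ implies $H\to-\infty$, a contradiction. Thus $H\to\infty$, while $H\le S+\kappa W/\kappa_1+Y/\beta$. The two cases together give the next theorem.

\begin{theorem}\label{ode}
Let $\tau_1=\tau_2=0$.\\
(i) If $K_1<K<K_2$, the steady state $E_2$ is globally asymptotically stable.\\
(ii) If $K\ge K_1$ and $K\ge K_2$, with at least one of these inequalities strict, then $S+I+W\to\infty$ for every solution.
\end{theorem}

\subsection{Arbitrary maturation time and a fast signal}

Let $\kappa_1<\kappa<\kappa_2$ and $r_1\ge0$. We first show that
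\begin{equation}\label{PQ}
|P_0(i\omega)|>|Q_0(i\omega)|\qquad\mbox{for all }\omega\ge0 .
\end{equation}
Write $B/(m+i\omega)=T_1-iT_2$, so that $T_1>0$, $T_2\ge0$ and $\gamma(T_1^2+T_2^2)=S^*T_1$. With $X_1=A+\ell T_1$ and $X_2=\kappa(1+Y^*+T_1)$, inequality (\ref{PQ}) is equivalent to
\begin{equation}\label{PQ2}
(1+\omega^2)[X_1^2+(\omega-\ell T_2)^2]>X_2^2+\kappa^2(\omega-T_2)^2 .
\end{equation}
Since $\kappa-\ell<\gamma$, we have $X_1-X_2>S^*-\gamma T_1=\gamma T_2^2/T_1$. Hence $X_1>X_2>\kappa(1+T_1)$, and
\[
X_1^2-X_2^2>2\kappa\gamma T_2^2 .
\]
If $\omega\ge T_2$, then $\kappa^2(\omega-T_2)^2\le\omega^2X_1^2$, and (\ref{PQ2}) follows. If $\omega<T_2$, then $\kappa^2-\ell^2\le2\kappa(\kappa-\ell)<2\kappa\gamma$ gives
\[
\kappa^2(T_2-\omega)^2\le(\ell T_2-\omega)^2+2\kappa\gamma T_2^2,
\]
and (\ref{PQ2}) follows again.

We can now define
\begin{equation}\label{that}
\hat\tau=\frac1\epsilon\inf_{\omega>0}\frac{|P_0(i\omega)|-|Q_0(i\omega)|}{\omega\,[\,|P_1(i\omega)|+|Q_1(i\omega)|\,]} .
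\end{equation}
This number is positive, because the quotient is continuous and positive, and it tends to $\infty$ as $\omega\to0$ and to $1/m$ as $\omega\to\infty$. All roots of $P_0$ have negative real parts. Dividing (\ref{char}) by $P_0$ therefore turns it into $\Phi(\mu)=1$, where $\Phi$ is analytic in $\operatorname{Re}\mu\ge0$ and tends to zero at infinity there. For $\tau_2<\hat\tau$, the bound $|e^{-i\omega r_2}-1|\le|\omega|r_2$ shows that $|\Phi|<1$ on the imaginary axis. By the maximum principle, (\ref{char}) has no roots with $\operatorname{Re}\mu\ge0$.

When $r_2=0$ and $\gamma>\kappa+\ell$, one can say more. Solutions are bounded by Theorem \ref{bound}, and comparison with logistic equations gives
\[
(S_\infty-\kappa_1)_+\le\gamma Y_\infty\le\gamma Y^\infty\le(S^\infty-\kappa_1)_+ .
\]
By Lemma \ref{fluct}, $\gamma Y^\infty\le\kappa(1+Y^\infty)$, so $\ell Y^\infty<\kappa$. Inequalities (\ref{Sb}) then imply
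\[
\gamma(Y^\infty-Y_\infty)\le S^\infty-S_\infty\le(\kappa+\ell)(Y^\infty-Y_\infty).
\]
Thus $Y$, $S$ and $W$ converge, and by Theorem \ref{DF}(ii) the limit is $E_2$. We collect these findings as follows.

\begin{theorem}\label{end}
(i) If $K_1<K<K_2$, then $E_2$ is linearly asymptotically stable for all $\tau_1\ge0$ and $0\le\tau_2<\hat\tau$. The number $\hat\tau>0$ is given by (\ref{that}) and depends on $k$ and $\tau_1$ only through $K$.\\
(ii) If, in addition, $\tau_2=0$ and $\epsilon\phi/\lambda>1+\lambda/\delta+K/\epsilon$, then $E_2$ is globally asymptotically stable for all $\tau_1\ge0$.\\
(iii) If $K_2<K<K_1$, then $E_2$ is unstable for all $\tau_1,\tau_2\ge0$.
\end{theorem}

In particular, the Routh-Hurwitz conditions assumed in \cite[Theorem 5.2]{NKB} hold at a feasible $E_2$ exactly when $K_1<K<K_2$. In this range the critical maturation delay sought in \cite[Section 5.2]{NKB} does not exist, so a chronic infection can only lose stability if the silencing signal is delayed.

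\section{Periodic solutions induced by the signal delay}

We now fix any $\tau_2>0$ and look for periodic solutions with large populations and a short period. The construction combines the scaling used to prove the Hopf theorem \cite{CR} with the fact that a periodic solution is unaffected by adding a multiple of its period to a delay \cite{YP}.

Put $a=\ell+2\gamma$, $P(\mu)=\mu(\mu+a)+\phi\nu$ and $Q(\mu)=\phi(\mu+a+1)$. The polynomial
\begin{equation}\label{quart}
|P(i\omega)|^2-|Q(i\omega)|^2=\omega^4+(a^2-2\phi\nu-\phi^2)\omega^2-\phi^2[(a+1)^2-\nu^2]
\end{equation}
has a negative constant term, so it has exactly one positive root $\omega_0$, and this root is simple. Define a real $\theta_0$ by $e^{-i\theta_0}=-P(i\omega_0)/Q(i\omega_0)$, and let
\begin{equation}\label{chi}
g=\frac{\omega_0}{\phi},\qquad\chi=g^2[\nu(a+\phi\ell)+\gamma(a+1+\phi\nu)]-\nu^2(a+1+\nu).
\end{equation}

\subsection{Reduction to two scalar equations}

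For a $2\pi$-periodic function $u$, denote its mean by $\langle u\rangle$, and write $\Pi u=u-\langle u\rangle$ and $u_\theta(x)=u(x-\theta)$. Given $\zeta,\omega>0$, put $\eta=\omega\zeta$ and substitute
\[
S=\eta^{-1}s(t/\zeta),\qquad Y=\eta^{-1}u(t/\zeta),\qquad W=\eta^{-2}w(t/\zeta)
\]
with $2\pi$-periodic $s,u,w$. The system (\ref{sys}) becomes
\begin{equation}\label{fast}
\begin{aligned}
\omega s'&=\kappa(w+\eta s)_\psi-s(\nu u+u_\theta+s),\\
\omega u'&=\beta u(s-\eta\kappa_1-\gamma u_\theta),\qquad w'=\zeta(su_\theta-w),
\end{aligned}
\end{equation}
provided that
\begin{equation}\label{phase}
\psi=r_1/\zeta,\qquad\theta\equiv r_2/\zeta\pmod{2\pi}.
\end{equation}
We leave (\ref{phase}) aside for now, and treat $\psi$ as a parameter and $\theta$ as an unknown.

Let $R_\zeta F$ be the periodic solution with zero mean of $y'+\zeta y=\Pi F$. The operator $R_\zeta:C^0\to C^1$ is bounded and depends continuously on $\zeta\ge0$. The last equation of (\ref{fast}) is solved by $w=\langle su_\theta\rangle+\zeta R_\zeta(su_\theta)$, which is positive if $s$ and $u$ are. Now put
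\[
s=\bar s+\alpha p,\qquad u=1+\alpha q,\qquad\bar s=\gamma+\eta\kappa_1,\qquad\langle p\rangle=\langle q\rangle=0 .
\]
The equation for $u$ and the zero-mean part of the equation for $s$ hold if
\begin{equation}\label{pq}
\begin{aligned}
&\omega p'+\Pi[\ell p+\bar s(2p+\nu q+q_\theta)+\alpha p(p+\nu q+q_\theta)]\\
&\hspace{4cm}=\kappa\zeta[\omega p+R_\zeta(p+\bar sq_\theta+\alpha pq_\theta)]_\psi,\\
&\frac{\omega q'}{1+\alpha q}-\beta p+\phi q_\theta=0,\qquad\langle qe^{-ix}\rangle=\frac12,
\end{aligned}
\end{equation}
where the last condition normalises the amplitude and phase. The mean of the equation for $s$ is
\begin{equation}\label{mean}
\kappa=\mathcal K,\qquad\mbox{where}\quad\mathcal K=\frac{\langle s(\nu u+u_\theta+s)\rangle}{\langle su_\theta\rangle+\eta\bar s}.
\end{equation}

Let $C^j_0$ be the space of real $2\pi$-periodic $C^j$ functions with zero mean. For small $\alpha$, equations (\ref{pq}) locally define a continuously differentiable map of $(p,q,\omega,\theta)\in C^1_0\times C_0^1\times\mathbb R^2$ into $C^0_0\times C^0_0\times\mathbb C$. The map and its derivative are continuous in $(\alpha,\zeta,\psi)$, since shifts are applied only to $C^1$ functions. At $\alpha=\zeta=0$ the two differential equations are linear, and their determinant on the Fourier mode $e^{inx}$ is $P(in\omega)+Q(in\omega)e^{-in\theta}$. Hence (\ref{pq}) has the solution
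\[
\omega=\omega_0,\quad\theta=\theta_0,\quad q=\cos x,\quad p=\operatorname{Re}(\hat pe^{ix}),\quad\hat p=\gamma(e^{-i\theta_0}+ig).
\]

The derivative at this solution is Fredholm of index zero, being a compact perturbation of $(p,q,\omega,\theta)\mapsto(\omega_0p',\omega_0q',0)$. Let $(\tilde p,\tilde q,\tilde\omega,\tilde\theta)$ lie in its kernel. The modes with $|n|\ge2$ vanish, since $|P(in\omega_0)|\ne|Q(in\omega_0)|$. The first mode of $\tilde q$ vanishes by the normalisation. Eliminating the first mode of $\tilde p$ and dividing by $P(i\omega_0)$ leaves
\[
\tilde\omega\,\frac{d}{d\omega}\ln\frac{P(i\omega)}{Q(i\omega)}\bigg|_{\omega=\omega_0}+i\tilde\theta=0 .
\]
The coefficient of $\tilde\omega$ has a non-zero real part because $\omega_0$ is a simple root of (\ref{quart}). So $\tilde\omega=\tilde\theta=0$, and then $\tilde p=0$. The derivative is therefore invertible.

For $\zeta=0$, the implicit function theorem gives a continuous branch of solutions of (\ref{pq}) for $0\le\alpha\le\alpha_0$, on which $s,u>0$, $|\theta-\theta_0|<1/2$, and the derivative is invertible. This branch depends only on $\nu,\beta,\gamma$. The terms introduced by $\zeta>0$ are $O(\zeta)$, as are their first derivatives in the unknowns, uniformly in $\psi$. By the uniform contraction principle, for any fixed $\kappa$ and $\kappa_1$ the branch extends to a family of solutions that is continuous in $(\alpha,\zeta,\psi)\in[0,\alpha_0]\times[0,\zeta_0]\times\mathbb R$ and converges uniformly as $\zeta\to0$. It remains to satisfy (\ref{mean}) and the congruence in (\ref{phase}).

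\subsection{Existence of infinitely many periodic solutions}

On the branch with $\zeta=0$, the identity $\kappa_2=1+\nu+\gamma$ gives
\[
\mathcal K-\kappa_2=\frac{\alpha^2\langle p[p+\nu q-(\nu+\gamma)q_\theta]\rangle}{\gamma+\alpha^2\langle pq_\theta\rangle}=\frac{\alpha^2}{2}\,[C+o(1)]\qquad(\alpha\to0),
\]
where, by the formula for $\hat p$,
\[
C=\nu(g\sin\theta_0+\cos\theta_0-1)+\gamma g(g-\sin\theta_0).
\]
With $\Delta=(a+1)^2+\omega_0^2$, the definitions of $\theta_0$ and $\omega_0$ yield
\[
\Delta\cos\theta_0=\phi g^2-\nu(a+1),\qquad\Delta(g-\sin\theta_0)=g(a+1+\phi\nu),
\]
\[
\Delta(g^2-1)=g^2(2a+1+2\phi\nu)-\nu^2,
\]
and substitution gives $C=\chi/\Delta$. Suppose that $\chi\ne0$. After decreasing $\alpha_0$, the value $\kappa_0$ of $\mathcal K$ at $\alpha=\alpha_0$, $\zeta=0$ is such that $\kappa_0-\kappa_2$ has the sign of $\chi$.

Fix $\kappa$ strictly between $\kappa_0$ and $\kappa_2$. For a large integer $n$, put
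\[
\zeta=\frac{r_2}{2\pi n+\vartheta},\qquad\psi=\frac{r_1}{\zeta},\qquad(\alpha,\vartheta)\in[0,\alpha_0]\times[\theta_0-1,\theta_0+1].
\]
The functions $\mathcal K-\kappa$ and $\vartheta-\theta$ are continuous on this rectangle. The first has strictly opposite signs on the sides $\alpha=0$ and $\alpha=\alpha_0$, and the second on the sides $\vartheta=\theta_0\pm1$. By the Poincar\'e-Miranda theorem \cite{Kul}, they have a common zero, and at this zero $\alpha>0$. Both (\ref{phase}) and (\ref{mean}) then hold, and we obtain a positive periodic solution of (\ref{sys}). Its minimal period is $2\pi\zeta$, since the first Fourier mode of $u$ is non-zero. This proves the following theorem.

\begin{theorem}\label{per}
Suppose that the number $\chi$ in (\ref{chi}) is non-zero. Then there is a non-empty open interval $J$, depending only on $\lambda,\delta,\phi,\epsilon$, with the following properties.\\
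(i) $K_2$ is the right endpoint of $J$ if $\chi<0$, and the left endpoint if $\chi>0$.\\
(ii) For every $K\in J$, all $z$ and $\sigma$, every $\tau_1\ge0$ and every $\tau_2>0$, the system (\ref{orig}) has non-constant positive periodic solutions $(S_n,I_n,W_n)$ for all large $n$. Their minimal periods are asymptotic to $\tau_2/n$, and $S_n,I_n\ge cn$ and $W_n\ge cn^2$ for some $c>0$.
\end{theorem}

For the baseline values of $\lambda,\delta,\phi,\epsilon$ we have $\nu=3$, $\gamma=0.2$ and $a=4.4$. The polynomial (\ref{quart}) is $\omega^4+12.36\,\omega^2-20.16$, so $\omega_0^2<2$ and
\[
\chi=26.88\,\omega_0^2-75.6<0 .
\]
Hence the ultimate bound that Theorem \ref{bound}(i) gives for $\tau_2=0$ and $K<K_2$ is lost for $K\in J$ as soon as $\tau_2>0$. If, moreover, $z+\sigma\ge6.3$, then $K<K_2\le K_1$ for $K\in J$. In this case there is no endemic steady state, $E_1$ is linearly stable for all delays \cite[Theorem 4.1]{NKB}, and it attracts all solutions when $\tau_2=0$. Nevertheless, for every $\tau_2>0$ the model has infinitely many periodic chronic infections. The restrictions on $\tau_2$ and $z+\sigma$ in parts (i) and (iii) of Theorem \ref{DF} therefore cannot be dropped.

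\section{Discussion}

In this paper we have extended the linear analysis of \cite{NKB} to the global dynamics of the model. The threshold $K_2$, which appeared there as a limit on the feasibility of the endemic steady state, separates bounded from unbounded growth when the silencing signal is instantaneous. Together with $K_1$, it then decides whether the plant recovers from every infection, whatever the maturation time. Without delays, and for $K_1<K_2$, the behaviour of every solution is now known: recovery for $K\le K_1$, convergence to the endemic steady state for $K_1<K<K_2$, and unbounded growth for $K\ge K_2$. The last regime is not biologically realistic, and it suggests that models of fast-growing tissue should include warned cells in the competition for resources, as is done in \cite{NKB2}.

The two delays play different roles. For an instantaneous signal, the maturation time affects recovery and linear stability only through $K$. By contrast, an arbitrarily short signal delay can change the global dynamics, because large populations interact quickly enough for any fixed delay to span many oscillations.

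Several questions remain open. For $\tau_2=0$ and $\tau_1>0$, we have proved global stability of $E_2$ only under the additional condition in Theorem \ref{end}(ii). For $\tau_2>0$ and $z+\sigma>\lambda$, we have not found the exact condition for recovery from every infection. Nor have we determined the stability of the periodic solutions in Theorem \ref{per}, or whether individual solutions can be unbounded when $\tau_2>0$. It would also be interesting to know whether these periodic solutions survive when the signal delay is distributed.

\end{document}
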